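\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Matsumoto's theorem on horocycle flows]
{A short proof of Matsumoto's theorem on foliated horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S. Matsumoto gave a condition on a foliation by hyperbolic surfaces under
which minimality of the affine action forces minimality of the horocycle
flow. We give a short proof of his theorem, based on compactness and an
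invariant cone in the plane.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of G. A. Hedlund \cite{H} from 1936, every horocycle orbit in
the unit tangent bundle of a closed oriented hyperbolic surface is dense.
M. Mart\'{\i}nez, S. Matsumoto and A. Verjovsky \cite{MMV} asked what remains
of this when the surface is replaced by a compact foliated space. Our setting
is that of Matsumoto's paper \cite{M}.

\begin{assumption}
$\FF$ is a smooth minimal foliation of codimension $q$ on a closed manifold
$M$. Its leaves are oriented surfaces, and it carries a continuous leafwise
metric of curvature $-1$.
\end{assumption}

Write $\Pi:\hat M\to M$ for the bundle of unit vectors tangent to the leaves.
The group $SL(2,\R)$ acts continuously on the compact space $\hat M$ from the
right, through $PSL(2,\R)$; see Section 2 of \cite{MMV}. The geodesic flow
$g^t$ and the stable and unstable horocycle flows $h_+^s$ and $h_-^s$ are
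given by the matrices
$$
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\bar n_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}
$$
respectively, so that
\begin{equation}\label{comm}
g^t\circ h_\pm^s\circ g^{-t}=h_\pm^{se^{\mp t}}.
\end{equation}
Let $B_+$ be the affine group generated by the $a_t$ and the $n_s$, and
$\BB_+$ its orbit foliation. There are examples in \cite{MMV} where $\BB_+$
is not minimal, and in them $h_+^s$ is not minimal either. Mart\'{\i}nez and
Verjovsky asked whether this is the only obstruction.

\begin{question}\label{question}
If $\BB_+$ is minimal, must $h_+^s$ be minimal?
\end{question}

The following results bear on this question.

\medskip\noindent
(A) Homogeneous Lie foliations have minimal horocycle flow \cite{ACD}. This
was later extended to all Riemannian foliations by ergodic methods
\cite{ADMV2}.

\medskip\noindent
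(B) The horocycle flow is also minimal when some leaf contains an essential
loop without holonomy \cite{ADMV1}.

\medskip\noindent
(C) When $\BB_+$ is minimal, a single leaf that is not simply connected
suffices to make $h_+^s$ topologically transitive \cite{MMV}.

\medskip
Matsumoto's criterion concerns the holonomy of one closed geodesic. Let $c$ be
an oriented closed geodesic in a leaf, based at $z_0$. Let $f:D'\to D$ be the
holonomy along $c$, where $D'\subset D$ are transverse $q$-disks around $z_0$,
and let $d$ be a distance on $D$. The main theorem of \cite{M} (Theorem 1.3
there) answers Question \ref{question} affirmatively if some simple $c$ has
the following property.

\medskip\noindent
($*$) \ The point $z_0$ lies in the closure of an open set $U\subset D'$ with
$U\subset f(U)$, and the inequality $d(f(z),z_0)\geq d(z,z_0)$ holds on that
closure.

\medskip
We need only a consequence of ($*$).

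\medskip\noindent
($*'$) \ Every neighbourhood of $z_0$ in $D'$ contains a nonempty open set
$V$ with $V\subset f(V)$.

\medskip\noindent
To deduce it, take $V=\{z\in U\mid d(z,z_0)<r\}$ for small $r>0$, as in
\cite{M}. This set is open and nonempty. Any $z\in V$ equals $f(z')$ for some
$z'\in U$, and $d(z',z_0)\leq d(z,z_0)<r$ gives $z'\in V$. Thus the next
statement contains Matsumoto's theorem.

\begin{theorem}\label{main}
Suppose that some leafwise closed geodesic, simple or not, satisfies
{\em($*'$)}. If $\BB_+$ is minimal, then so is $h_+^s$.
\end{theorem}

The plan of showing that every minimal set of $h_+^s$ meets the periodic orbit
over $c$ is Matsumoto's. To carry it out, he puts product coordinates on a
cross section, estimates the first return map, and obtains an invariant graph
as an infinite intersection of iterates. He then thickens the graph along the
flow and slides points onto it. Our contribution is to remove this
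construction. We record a horocycle by a point of $V$ and a vector of $\R^2$.
Compactness provides a short vector in a thin cone, and each backward turn
around $c$ lengthens the vector inside the cone. When its length is about one,
the horocycle is seen to pass near the periodic orbit.

The description of horocycles by vectors is classical (see \cite{D}, and
\cite{ACD} for foliations), and so is the use of invariant cones. At the end of
the proof we consider the translates of a minimal set under $g^t$, as in
\cite{M} and \cite{ADMV1}; this goes back to the study of Anosov flows
\cite{P}. There \cite{M} uses a fibration over the circle and a closed 1-form,
and \cite{ADMV1} uses a dense horocycle. We use instead the familiar
contraction argument behind Mautner's lemma \cite{Mau}. The proof of Theorem
\ref{main} takes only definitions from the literature, and it applies equally
to the compact laminations of \cite{MMV}.

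Condition ($*'$) is particularly easy to check when $q=1$. We do this in
Section \ref{one} and recover Corollary 1.6 of \cite{M}.

\begin{corollary}\label{codim1}
For $q=1$, the answer to Question \ref{question} is yes.
\end{corollary}

\section{Proof of Theorem \ref{main}}

Assume that $\BB_+$ is minimal and that $c$ satisfies ($*'$). Let $\ell>0$ be
the length of $c$ and $\zeta_0\in\hat M$ its initial vector. The $g^t$-orbit
$\hat c$ of $\zeta_0$ is fixed pointwise by $g^\ell$. Our first goal is:

\medskip\noindent
($**$) \ The closure of every orbit of $h_+^s$ meets $\hat c$.

\medskip
We begin with notation. Take a foliated chart $O\times T$ at $z_0$, in which
each plaque is isometrically identified with a disk $O$ in the hyperbolic plane
$\HH$, and $T$ is an open neighbourhood of $z_0$ in $D'$. Over this chart
$\hat M$ is $T^1O\times T$, where $T^1O$ is open in $T^1\HH=PSL(2,\R)$, and the
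action is locally the right translation of the first factor (Section 2.1 of
\cite{MMV}). We may assume that $\zeta_0=(I,z_0)$. Put $\sigma(z)=(I,z)$. The
map
$$
T\times SL(2,\R)\to\hat M,\qquad (z,\gamma)\mapsto\sigma(z)\gamma
$$
is a local homeomorphism near $T\times\{I\}$, hence everywhere by
equivariance. In particular it is open.

For $z$ near $z_0$, the leafwise path $\Pi(g^t(\sigma(z)))$, $0\leq t\leq\ell$,
is uniformly close to $c$. By the definition of holonomy, it ends in the plaque
of $f(z)$. Thus $\sigma(z)a_\ell=\sigma(f(z))k(z)$, where $k(z)\to I$ as
$z\to z_0$. With $A(z)=a_\ell k(z)^{-1}$ and $\lambda=e^{\ell/2}>1$, this reads
\begin{equation}\label{hol}
\sigma(f(z))=\sigma(z)A(z),\qquad
\lim_{z\to z_0}A(z)=A(z_0)=
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.
\end{equation}

Fix $0<\eps<1$ and consider the open cone of column vectors
$$
C=\{(x,y)\in\R^2\mid \abs{y}<\eps x\}.
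$$
Let $\delta=\eps(1-\lambda^{-1})$, so that $\delta<1$ and $\lambda-\delta>1$.
By ($*'$) we can choose a nonempty open set $V\subset f(V)$ within distance
$\eps$ of $z_0$, on which $A$ is defined and all entries of $A(z)-A(z_0)$ have
absolute value at most $\delta/2$. For $z\in V$ and $(x,y)\in C$, the image
$(x',y')$ of $(x,y)$ under $A(z)$ satisfies $\abs{x'-\lambda x}\leq\delta x$
and $\abs{y'}\leq(\eps\lambda^{-1}+\delta)x=\eps x$. Therefore
\begin{equation}\label{cone}
(\lambda-\delta)x\leq x'\leq(\lambda+1)x
\qquad\mbox{and}\qquad (x',y')\in C.
\end{equation}

For $R>0$, define a nonempty open subset of $\hat M$ by
$$
W_R=\{\sigma(z)\gamma\mid z\in V,\ \gamma\mbox{ has first column }
(x,y)\in C\mbox{ with }x<R\}.
$$
Right multiplication by $n_s$ leaves the first column of a matrix unchanged,
and right multiplication by $a_t$ scales it by $e^{t/2}$. Hence
$$
h_+^s(W_R)=W_R,\qquad g^t(W_R)=W_{e^{t/2}R}.
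$$
The increasing union of the $W_R$ is thus open, nonempty and $B_+$-invariant,
and it equals $\hat M$ because $\BB_+$ is minimal. By compactness
$W_R=\hat M$ for some $R$. Applying $g^t$ with $e^{t/2}R=1$, we get
$W_1=\hat M$.

So any point $p\in\hat M$ can be written as $p=\sigma(z)\gamma$, with $z\in V$,
with the first column $(x,y)$ of $\gamma$ in $C$, and with $x<1$. Choose
$z'\in V$ such that $f(z')=z$. By (\ref{hol}), the \emph{same} point is
$$
p=\sigma(z')\,A(z')\gamma.
$$
Replace $(z,\gamma)$ by $(z',A(z')\gamma)$ and repeat. By (\ref{cone}), the
first column stays in $C$, and at each step $x$ is multiplied by a factor
between $\lambda-\delta>1$ and $\lambda+1$. Stop the first time that $x\geq1$,
and clear the upper right entry of $\gamma$ by right multiplication with some
$n_s$. We find that the $h_+^s$-orbit of $p$ contains a point
$$
\sigma(z)\begin{pmatrix}x&0\\y&x^{-1}\end{pmatrix},\qquad
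d(z,z_0)<\eps,\quad 1\leq x\leq\lambda+1,\quad \abs{y}<\eps x.
$$
As $\eps\to0$, these points accumulate at a point of the form
$\zeta_0a_t\in\hat c$. This proves ($**$).

\medskip
Now let $\MM$ be a minimal set of $h_+^s$, which exists by compactness. We must
show that $\MM=\hat M$. By (\ref{comm}) each $g^t(\MM)$ is again a minimal set,
so it equals $\MM$ as soon as it meets $\MM$. By ($**$), $\MM$ contains a fixed
point of $g^\ell$, whence $g^\ell(\MM)=\MM$. The set
$\bigcup_{t\in\R}g^t(\MM)=\bigcup_{0\leq t\leq\ell}g^t(\MM)$ is therefore
compact and $B_+$-invariant, and so
\begin{equation}\label{cover}
\hat M=\bigcup_{t\in\R}g^t(\MM).
\end{equation}

Given $p\in\MM$ and $s\in\R$, choose $t$ with $h_-^s(p)\in g^t(\MM)$. The
points $p_j=g^{-j\ell}(p)$, $j\geq1$, lie in $\MM$, while by (\ref{comm})
$$
h_-^{se^{-j\ell}}(p_j)=g^{-j\ell}(h_-^s(p))\in g^t(\MM).
$$
Since $se^{-j\ell}\to0$, the limit of a convergent subsequence of $(p_j)$
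belongs to both $\MM$ and $g^t(\MM)$. Hence $g^t(\MM)=\MM$, and
$h_-^s(p)\in\MM$.

Thus $\MM$ is invariant under both horocycle flows. The elementary matrices
$n_s$ and $\bar n_s$ generate $SL(2,\R)$, so $\MM$ is invariant under $g^t$
too, and (\ref{cover}) gives $\MM=\hat M$. \qed

\section{Codimension one foliations}\label{one}

We deduce Corollary \ref{codim1}. Here, and only here, we quote Theorem 3.1 of
\cite{M}: a smooth foliation of a closed 3-manifold by hyperbolic surfaces has
a leaf that is not simply connected. Since $M$ is compact, the injectivity
radius of this leaf is bounded away from zero. Its Fuchsian group therefore has
no parabolic element, and the leaf contains a closed geodesic.

Let $c$ be this geodesic traversed twice. Its holonomy $f$ is an increasing
local homeomorphism of $\R$ fixing $z_0=0$. Every small $r>0$ satisfies
$f(r)\geq r$ or $f^{-1}(r)\geq r$. After reversing $c$ if necessary, the first
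inequality holds for arbitrarily small $r$. For these $r$ the interval
$V=(0,r)$ is contained in $f(V)=(0,f(r))$. So ($*'$) holds and Theorem
\ref{main} applies. \qed

\begin{thebibliography}{ADMV2}

\bibitem[ACD]{ACD} F. Alcalde Cuesta and F. Dal'Bo, {\em Remarks on the
dynamics of the horocycle flow for homogeneous foliations by hyperbolic
surfaces}, Expo. Math. {\bf 33} (2015), 431--451.

\bibitem[ADMV1]{ADMV1} F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'{\i}nez and
A. Verjovsky, {\em Minimality of the horocycle flow on laminations by
hyperbolic surfaces with non-trivial topology}, Discrete Contin. Dyn. Syst.
{\bf 36} (2016), 4619--4635.

\bibitem[ADMV2]{ADMV2} F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'{\i}nez and
A. Verjovsky, {\em Unique ergodicity of the horocycle flow on Riemannian
foliations}, Ergodic Theory Dynam. Systems {\bf 40} (2020); arXiv:1810.04541.

\bibitem[D]{D} F. Dal'Bo, {\em Geodesic and horocyclic trajectories},
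Universitext, Springer, 2011.

\bibitem[H]{H} G. A. Hedlund, {\em Fuchsian groups and transitive horocycles},
Duke Math. J. {\bf 2} (1936), 530--542.

\bibitem[MMV]{MMV} M. Mart\'{\i}nez, S. Matsumoto and A. Verjovsky, {\em
Horocycle flows for laminations by hyperbolic Riemann surfaces and Hedlund's
theorem}, J. Mod. Dyn. {\bf 10} (2016), 113--134; arXiv:0711.2307.

\bibitem[M]{M} S. Matsumoto, {\em Remarks on the horocycle flows for foliations
by hyperbolic surfaces}, Proc. Amer. Math. Soc. {\bf 145} (2017), 355--362;
arXiv:1412.8242.

\bibitem[Mau]{Mau} F. I. Mautner, {\em Geodesic flows on symmetric Riemann
spaces}, Ann. of Math. (2) {\bf 65} (1957), 416--431.

\bibitem[P]{P} J. F. Plante, {\em Anosov flows}, Amer. J. Math. {\bf 94}
(1972), 729--754.

\end{thebibliography}

\end{document}
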